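\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SP}{\#{\sf P}}

\begin{document}
\title{A combinatorial rule for theta functions and Levi highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schubert variety in $G/B$ is Levi-spherical exactly when the cluster algebra of its Levi highest weight vectors has no mutable variables. We give a cancellation-free multiplication rule for this algebra, for every Schubert variety. It is a case of a theorem about all skew-symmetrizable cluster algebras: the Laurent coefficients of cluster variables and theta functions, and the structure constants of theta functions, belong to $\SP$. So do the Euler characteristics of coprime moduli spaces of acyclic quivers. The proof replaces a division in the positivity argument of Gross, Hacking, Keel and Kontsevich by a count of cyclic orbits.
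\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Y.~Gao, R.~Hodges and A.~Yong \cite{GHY} classified the Levi-spherical Schubert varieties in $GL_n/B$ by removing the cancellation from a signed formula. Their criterion holds in every Lie type \cite{CS,GHY2}. On a spherical variety, a highest weight vector is determined up to a scalar by its weight, so these vectors multiply like monomials. On the remaining Schubert varieties they span a cluster algebra with nontrivial exchange relations. This paper explains how they multiply.

That question is an instance of a basic problem about the cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ}. Their Laurent coefficients, and the structure constants of their theta functions, are nonnegative integers \cite{LS,GHKK}. What do they count? We give an answer for every cluster algebra, in the precise sense of \cite{Pak}. A function is in $\SP$ if it counts the strings of polynomial length that pass a polynomial-time test. This is the sense in which R.~Hodges and H.~Yin \cite{HY} recently gave a rule for the Schubert structure constants of type $A$.

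\subsection{Main idea}
A \emph{datum} of rank $k$ is a pair $\s=(\omega,r)$, where $r\in\Z_{>0}^k$ and $\omega$ is a skew-symmetric $k\times k$ integer matrix with $r_i\mid\omega_{ij}$ for all $i,j$. We regard $\omega$ as a bilinear form. Let $N^+=\Z_{\geq0}^k\setminus\{0\}$, ordered coordinatewise. For $n\in N^+$ put
\[|n|=\sum_i n_i,\qquad r(n)=\gcd(r_1n_1,\ldots,r_kn_k),\qquad \omega_n=\omega(n,\cdot).\]

A datum determines a \emph{cluster scattering diagram} \cite{GHKK}. Its wall function at a general point $x$ of a hyperplane has the form
\begin{equation}\label{eqn:wall}
f_x=\prod_{n\in N^+,\ x(n)=0}(1+\hat y^{\,n})^{c_\s(n,x)}.
\end{equation}
Section~\ref{sec:2} gives a self-contained definition of the exponents $c_\s(n,x)$. Section~\ref{sec:3} defines finite sets $\T_\s(n,x)$ of labeled trees.

\begin{theorem}\label{thm:wall}
For every datum $\s$, every $n\in N^+$ and every linear form $x$ with $x(n)=0$,
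\[c_\s(n,x)=\#\T_\s(n,x).\]
If $n$ is written in unary, and $\s$ and a rational $x$ in binary, this function is in $\SP$.
\end{theorem}

M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich proved that these exponents are nonnegative integers \cite[Theorem~1.13]{GHKK}. Their argument passes through positive \emph{rational} numbers, and integrality is deduced separately. Division is a real obstacle to a counting rule, since $\SP$ is not known to be closed under exact division, even by $2$. Our observation is that each denominator is the order of a cyclic group that permutes the terms being added. The stabilizers are absorbed by the factor $r(n)$ (Lemma~\ref{lem:divide}). Summing over orbits therefore gives a recursion with neither subtraction nor division. It can be arranged so that each term takes fewer than $2|n|$ steps (Lemma~\ref{lem:size}).

\subsection{Schubert geometry and the main result}
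We use the conventions of \cite{GHKK}. A \emph{seed} consists of a lattice with basis $e_1,\ldots,e_\ell$, of which the first $k$ vectors are mutable, a rational skew form $\{\cdot,\cdot\}$, and positive integers $d_1,\ldots,d_\ell$. The exchange matrix entries $\{e_i,e_j\}d_j$ are integers whenever $i\leq k$ or $j\leq k$. Let $M^\circ$ be the dual of $N^\circ=\bigoplus_i\Z d_ie_i$. For $n\in\Z^k$ put $p^*(n)=\{n,\cdot\}\in M^\circ$ and $\hat y^{\,n}=z^{p^*(n)}$. We assume that $p^*$ is injective. This holds with principal coefficients, from which all other coefficients are obtained by specialization.

Each $m\in M^\circ$ indexes a \emph{theta function}. Its expansion in the initial cluster, and its products, are the formal sums
\[\vartheta_m=z^m\sum_{n\geq 0}F_{m,n}\,\hat y^{\,n},\qquad
\vartheta_m\vartheta_{m'}=\sum_{n\geq0}\alpha_{m,m'}^{\,n}\,\vartheta_{m+m'+p^*(n)}.\]
The cluster monomial with $g$-vector $m$ equals $\vartheta_m$ \cite[Theorem~4.9]{GHKK}. Thus the $F_{m,n}$ include the Laurent coefficients of all cluster variables.

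\begin{theorem}\label{thm:main}
The functions $F_{m,n}$ and $\alpha_{m,m'}^{\,n}$ are in $\SP$. Here the seed, $m$ and $m'$ are part of the input and are written in binary, and $n$ is written in unary.
\end{theorem}

The unary encoding of $n$ is necessary. Already for $k=1$, the $F_{m,n}$ are arbitrary binomial coefficients, and these are too large for $\SP$ if $n$ is in binary.

Now let $G$ be a simply connected simple complex group with opposite Borel subgroups $B,B^-$, and let $X_w=\overline{BwB/B}$. Let $I$ be a set of left descents of $w$. The Levi subgroup $L_I$ acts on $X_w$. Let $U_I$ be the unipotent radical of its Borel subgroup $B_I=B\cap L_I$. Put $u=w_0(I)w$, where $w_0(I)$ is the longest element of $W_I$, and
\[R_u=(BuB/B)\cap(B^-B/B),\qquad X_w^\times=U_I\,w_0(I)\,R_u.\]
Then $X_w^\times$ is a dense, open, $B_I$-stable subset of $X_w$. Every $L_I$-highest weight vector of a dual Demazure module $H^0(X_w,\mathcal L_\lambda)$ becomes an element of $\mathbb C[X_w^\times]^{U_I}$ after division by the extremal section indexed by $w$.

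\begin{corollary}\label{cor:schubert}
The algebra $\mathbb C[X_w^\times]^{U_I}$ has a basis of $B_I$-eigenfunctions $\vartheta_m$, $m\in\Z^{\ell(u)}$, whose structure constants are in $\SP$. The input is the Cartan matrix, a reduced word for $u$, and $(m,m',n)$ as in Theorem~\ref{thm:main}.
\end{corollary}

Theorem~\ref{thm:wall} also applies to quotients. Let $Q$ be an acyclic quiver and $n$ a dimension vector. Let $x$ be a rational linear form with $x(n)=0$ and $x(n')\neq0$ for $0<n'<n$. Let $\mathcal M_Q(n,x)$ be the moduli space of $x$-stable representations.

\begin{corollary}\label{cor:quiver}
With $n$ in unary and $x$ in binary, the Euler characteristic $\chi(\mathcal M_Q(n,x))$ is in $\SP$. It is $\SP$-complete under Turing reductions.
\end{corollary}

Counting rules were known for special families, including surfaces \cite{MSW} and rank two \cite{LLZ}. A.~Burcroff, K.~Lee and L.~Mou \cite{BLM} gave a rule for rank two wall functions, and used it to prove positivity for generalized cluster algebras. The flow tree formula \cite{AB} holds in any rank, but has signs and denominators. To our knowledge, no $\SP$ rule was known in general.

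Our recursion is assembled from known operations. The factorizations and the flow along $\omega_n$ come from \cite{KS}. Perturbation and change of lattice come from \cite{GPS} and \cite[Appendix~C]{GHKK}, which is the closest earlier work. The comparison of Kronecker and complete bipartite quivers appears in \cite{RW}, and sums over covering quivers modulo translation appear in \cite{Weist}. The new points are the integral form of the recursion and the bound on its size. We do not obtain a rule for quantum theta functions.

\subsection{Organization}
Section~\ref{sec:2} defines $c_\s(n,x)$ and proves its formal properties. Section~\ref{sec:3} states the rule. Theorem~\ref{thm:wall} is proved in Section~\ref{sec:4} and Theorem~\ref{thm:main} in Section~\ref{sec:5}. The two corollaries are deduced in Section~\ref{sec:6}.

\section{The group $\G$ and the numbers $c_\s(n,x)$}\label{sec:2}

Fix a datum $\s$. Let $\mathfrak g=\prod_{n\in N^+}\mathbb QX_n$ be the Lie algebra with
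\[[X_n,X_{n'}]=\omega(n',n)X_{n+n'},\]
and let $\G=\exp\mathfrak g$ be its pro-nilpotent group. Put
\[\psi_n=\sum_{j\geq1}\frac{(-1)^{j-1}}{j^2}X_{jn}.\]
Every element of $\mathfrak g$ is uniquely a formal linear combination of the $\psi_n$.

A real linear form $x$ splits $\mathfrak g$ into three subalgebras, according to the sign of $x(n)$. Correspondingly, each $g\in\G$ factors uniquely as $g=g_+g_0g_-$. Write $g^x=g_0$, and
\[\Omega_g(n,x)=\text{the coefficient of $\psi_n$ in $\log g^x$}.\]
This is zero unless $x(n)=0$. To compute it we may \emph{truncate at $n$}, that is, divide by the ideal spanned by the $X_{n'}$ with $n'\not\leq n$. In particular it depends on $x$ only through the signs of $x(n')$ for $n'\leq n$. Throughout, $\epsilon>0$ is sufficiently small.

\begin{lemma}\label{lem:local}
Let $x,v$ be linear forms that vanish on $n$.
\begin{itemize}
\item[(i)] $\Omega_g(n,x+\epsilon v)=\Omega_{g^x}(n,v)$.
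\item[(ii)] Suppose $\omega(n,n')=0$ for all $n'\leq n$ with $x(n')=0$. Then $\Omega_g(n,x+\epsilon v)=\Omega_g(n,x)$. This applies in particular to $x=\pm\omega_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Truncate at $n$. Let $g^x=h_+h_0h_-$ be the factorization for $v$. Then $(g_+h_+)h_0(h_-g_-)$ is the factorization of $g$ for $x+\epsilon v$. This gives (i).

For (ii), suppose $n',n''\leq n$ lie in $\ker x$ and $n'+n''=\lambda n$. Then $\omega(n',n'')=\lambda\omega(n',n)=0$. So in the subalgebra indexed by $\ker x$, no bracket has a component on the ray through $n$. By the Baker--Campbell--Hausdorff formula, the components of $\log$ on this ray are additive under products. They vanish for $h_\pm$, so they agree for $g^x$ and $h_0$.
\end{proof}

Call $\Omega_g(n,\omega_n)$ the \emph{initial value} of $g$ at $n$.

\begin{lemma}[\cite{KS}]\label{lem:initial}
Every function $N^+\to\mathbb Q$ is the initial value function of a unique $g\in\G$. If $g,h$ have the same initial values at all $n'<n$, then $\Omega_g(n,x)-\Omega_h(n,x)$ is constant on the hyperplane $x(n)=0$.
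\end{lemma}
\begin{proof}
After truncation at $n$, the element $X_n$ is central. Hence, for $x(n)=0$, the number $\Omega_g(n,x)$ is the coefficient of $X_n$ in $\log g$, plus a function of $x$ and the coefficients of $X_{n'}$ for $n'<n$. Both assertions follow by induction on $|n|$.
\end{proof}

\begin{definition}\label{def:c}
Let $g(\s)\in\G$ have initial value $1/r_i$ at each unit vector $e_i$, and $0$ elsewhere. For $x(n)=0$, define
\[c_\s(n,x)=r(n)\,\Omega_{g(\s)}(n,x+\epsilon\omega_n),\qquad
A_\s(n)=r(n)\,\Omega_{g(\s)}(n,-\omega_n).\]
\end{definition}

By truncation and uniqueness, both numbers are unchanged if $\s$ is restricted to the support of $n$. We check in Section~\ref{sec:5} that this definition agrees with (\ref{eqn:wall}).

\begin{lemma}\label{lem:push}
Let $\s'=(\omega',r')$ be a datum of rank $k'$, with group $\G'$. Let $\phi:\Z^{k'}\to\Z^k$ be linear, with $\phi(e_j)\in N^+$ for all $j$. Suppose $\omega(\phi a,\phi b)=K\omega'(a,b)$ for a constant $K>0$. Then there is a homomorphism $\phi_*:\G'\to\G$ such that, for either sign,
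\[\Omega_{\phi_*g}(n,\pm\omega_n)=\frac1K\sum_{\phi(a)=n}\Omega_g(a,\pm\omega'_a).\]
\end{lemma}
\begin{proof}
The map $X_a\mapsto K^{-1}X_{\phi(a)}$ preserves brackets and sends $\psi_a$ to $K^{-1}\psi_{\phi(a)}$. By uniqueness of factorizations, $(\phi_*g)^x=\phi_*(g^{x\circ\phi})$. If $\phi(a)=n$, then $\omega_n\circ\phi=K\omega'_a$.
\end{proof}

\begin{lemma}[Pentagon relation]\label{lem:pentagon}
Let $k=2$, $r=(1,1)$ and $\omega_{12}=\pm1$. For $a\in\Z_{>0}^2$, we have $A_\s(a)=1$ if $a=(1,1)$, and $A_\s(a)=0$ otherwise.
\end{lemma}
\begin{proof}
We may assume $\omega_{12}=1$. Put $\Psi_n=\exp\psi_n$. The product $\Psi_{e_2}\Psi_{e_1}$ has the required initial values, so it equals $g(\s)$. The group acts faithfully on $\mathbb Q[[y_1,y_2]]$ by $X_n(y^{n'})=\omega(n',n)y^{n+n'}$. Thus $\Psi_n(y^{n'})=y^{n'}(1+y^n)^{\omega(n',n)}$. We obtain
\[\Psi_{e_2}\Psi_{e_1}=\Psi_{e_1}\Psi_{e_1+e_2}\Psi_{e_2},\]
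because both sides send $y_1\mapsto y_1(1+y_2)$ and $y_2\mapsto y_2/(1+y_1+y_1y_2)$. Grouping the factors on the right by the sign of $-\omega_a$ gives the factorization for $-\omega_a$.
\end{proof}

\section{The sets $\T_\s(n,x)$ and $\A_\s(a)$}\label{sec:3}

\subsection{Unfolding}
Let $\s$ have rank two, with $K=|\omega_{12}|>0$. Its \emph{unfolding} $\tilde\s$ is the datum with index set $V_1\sqcup V_2$, where $V_i=\Z/(K/r_i)$. All $\tilde r_v$ equal $1$. The form $\tilde\omega$ vanishes on each $V_i$, and $\tilde\omega(v_1,v_2)=\omega_{12}/K$ for $v_1\in V_1$, $v_2\in V_2$.

A \emph{lift} of $a\in\Z_{>0}^2$ is a function $\tilde a:V_1\sqcup V_2\to\Z_{\geq0}$ whose sum over $V_i$ is $a_i$. The group $\Z/K$ acts on both $V_i$ by translation. It preserves $\tilde\s$ and permutes the lifts. Let ${\sf stab}(\tilde a)$ be the order of the stabilizer of $\tilde a$.

\begin{lemma}\label{lem:divide}
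The number
\[{\sf wt}(\tilde a):=\frac{r(a)}{{\sf stab}(\tilde a)\,\gcd(\tilde a)}\]
is an integer.
\end{lemma}
\begin{proof}
Put $s={\sf stab}(\tilde a)$. Every point of $V_i$ has the same stabilizer in $\Z/K$, of order $r_i$. So the subgroup of order $s$ has orbits of size $s/\gcd(s,r_i)$ on $V_i$. The function $\tilde a$ is constant on these orbits, and its values are multiples of $\gcd(\tilde a)$. Hence $a_i$ is a multiple of $\gcd(\tilde a)\,s/\gcd(s,r_i)$. Therefore $s\gcd(\tilde a)$ divides $r_ia_i$ for $i=1,2$.
\end{proof}

We store a lift as the list of its nonzero entries, and choose one lift from each orbit as follows. The action on $V_1\times V_2$ factors through a free action of $\Z/{\rm lcm}(|V_1|,|V_2|)$. The pairs $(0,j)$ with $0\leq j<\gcd(|V_1|,|V_2|)$ represent its orbits. Among the lifts in an orbit whose support contains such a pair, call the one with lexicographically least encoding \emph{canonical}.

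\subsection{The rule}
Write $[q]=\{1,\ldots,q\}$. The next two definitions are mutually recursive. Finite objects are compared in the lexicographic order of their encodings.

\begin{definition}\label{def:T}
Let $n\in N^+$ and $x(n)=0$. If $|n|=1$, then $\T_\s(n,x)$ has one element, a \emph{leaf}. If $|n|\geq2$, an element of $\T_\s(n,x)$ consists of the following choices.
\begin{itemize}
\item[(T.1)] A real number $t>0$. Put $y=x+t\omega_n$.
\item[(T.2)] A strictly increasing list of pairs $(n^1,T_1)<\cdots<(n^h,T_h)$, with $h\geq2$, and a vector $a\in\Z_{>0}^h$. We require
\[n^j\in N^+,\qquad y(n^j)=0,\qquad T_j\in\T_\s(n^j,y),\qquad \sum_j a_jn^j=n,\]
and $\omega(n,n^j)\neq0$ for some $j$.
\item[(T.3)] An element of $\A_{\s'}(a)$, where $\s'$ is the datum with $\omega'_{ij}=\omega(n^i,n^j)$ and $r'_j=r(n^j)$.
\item[(T.4)] An integer in $[r(n)/r'(a)]$.
\end{itemize}
\end{definition}

Here $\s'$ is a datum because $r(n^i)$ divides $\omega(n^i,n^j)$. The ratio in (T.4) is an integer because $r_in_i=\sum_j a_jr_in^j_i$, and the $j$-th summand is a multiple of $a_jr(n^j)$. The number $t$ need not be recorded, since
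\begin{equation}\label{eqn:t}
t=-x(n^j)/\omega(n,n^j)\quad\text{whenever }\omega(n,n^j)\neq0.
\end{equation}

\begin{definition}\label{def:A}
Let $\s$ have rank $k\geq2$, and let $a\in\Z_{>0}^k$ satisfy $\omega_a\neq0$.
\begin{itemize}
\item[(A.1)] Suppose $k\geq3$. Let $\delta$ be the first of the two forms $a_2e_1^*-a_1e_2^*$ and $a_3e_1^*-a_1e_3^*$ that is not proportional to $\omega_a$. Put
\[x_a=\delta-|a|^2\omega_a,\qquad \A_\s(a)=\T_\s(a,x_a).\]
\item[(A.2)] Suppose $k=2$. An element of $\A_\s(a)$ consists of a canonical lift $\tilde a$ of $a$, an integer in $[{\sf wt}(\tilde a)]$, and an element of a set $\A^\circ(\tilde a)$. If $\tilde a$ has at least three nonzero entries, $\A^\circ(\tilde a)$ is the set (A.1) for the restriction of $\tilde\s$ to the support of $\tilde a$. If $\tilde a$ has two nonzero entries, $\A^\circ(\tilde a)$ is a singleton when both equal $1$, and is empty otherwise.
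\end{itemize}
\end{definition}

\begin{lemma}\label{lem:descent}
In the setting of {\rm(A.1)}, suppose $a=\sum_j a'_jn^j$, with $a'_j\in\Z_{>0}$ and with all $n^j\in N^+$ in the kernel of $y=x_a+t\omega_a$. Then $|n^j|\geq2$ for some $j$. In particular $|a'|<|a|$.
\end{lemma}
\begin{proof}
Otherwise the $n^j$ are unit vectors. Since $a$ has full support, all unit vectors occur, and so $y=0$. This contradicts the choice of $\delta$.
\end{proof}

Thus the recursion is well founded. For each value of $|n|$ or $|a|$, one constructs first the sets (A.1), then the sets (A.2), and then the general sets $\T_\s(n,x)$. All are finite. We call this the \emph{recursive order}.

\begin{example}
Let $r=(1,1)$, $\omega_{12}=3$ and $a=(2,3)$. Up to permutations of $V_1$ and of $V_2$, three lifts contribute to $\A_\s(a)$:
\[\begin{array}{c|c|c|c}
\tilde a&\text{number of $\Z/3$-orbits}&{\sf wt}(\tilde a)&\#\A^\circ(\tilde a)\\ \hline
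(2,0,0;1,1,1)&1&1&1\\
(1,1,0;2,1,0)&6&1&1\\
(1,1,0;1,1,1)&1&1&6
\end{array}\]
The total is $13$. This is the Euler characteristic of the moduli space of the $3$-Kronecker quiver with dimension vector $(2,3)$.

If instead $\omega_{12}=2$ and $a=(2,2)$, only $\tilde a=(1,1;1,1)$ contributes. It has ${\sf stab}(\tilde a)=2$, ${\sf wt}(\tilde a)=1$ and $\#\A^\circ(\tilde a)=2$. This gives the second exponent of the central wall function $(1-y)^{-2}=(1+y)^2(1+y^2)^2(1+y^4)^2\cdots$.
\end{example}

\section{Proof of Theorem~\ref{thm:wall}}\label{sec:4}

We prove one identity for each of (T.1)--(T.4), (A.1) and (A.2).

\begin{proposition}\label{prop:flow}
Let $|n|\geq2$ and $x(n)=0$. Assume $c_\s(n',y)=\#\T_\s(n',y)$ whenever $n'<n$ and $y(n')=0$. Then
\[c_\s(n,x)=\sum\frac{r(n)}{r'(a)}\,A_{\s'}(a),\]
where the sum is over the choices {\rm(T.1)} and {\rm(T.2)}.
\end{proposition}
\begin{proof}
Put $g=g(\s)$. The function $t\mapsto\Omega_g(n,x+t\omega_n)$ is locally constant away from finitely many points. Its limit as $t\downarrow0$ is $c_\s(n,x)/r(n)$. For large $t$, Lemma~\ref{lem:local}(ii) shows that it equals $\Omega_g(n,\omega_n)=0$. By Lemma~\ref{lem:local}(i), its left and right limits at $y=x+t\omega_n$ are $\Omega_{g^y}(n,-\omega_n)$ and $\Omega_{g^y}(n,\omega_n)$. Therefore
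\begin{equation}\label{eqn:jumps}
\frac{c_\s(n,x)}{r(n)}=\sum_{t>0}\bigl(\Omega_{g^y}(n,-\omega_n)-\Omega_{g^y}(n,\omega_n)\bigr).
\end{equation}

Fix $t$, and let $n'<n$. By Lemma~\ref{lem:local}(i) and the hypothesis, the initial value of $g^y$ at $n'$ is $\#\T_\s(n',y)/r(n')$ if $y(n')=0$. Otherwise it is zero.

Form a datum $\hat\s$ with one index for each pair $(n',T)$ such that $n'<n$, $y(n')=0$ and $T\in\T_\s(n',y)$. Let $\phi$ send the corresponding unit vector to $n'$. Give this index the value $\hat r=r(n')$, and let $\hat\omega$ be the pullback of $\omega$. Apply Lemma~\ref{lem:push} with $K=1$. The element $h=\phi_*g(\hat\s)$ has the same initial values as $g^y$ at all $n'<n$, and has initial value $0$ at $n$. By Lemma~\ref{lem:initial}, the term of (\ref{eqn:jumps}) at $t$ equals
\[\Omega_h(n,-\omega_n)=\sum_{\phi(a)=n}\frac{A_{\hat\s}(a)}{\hat r(a)}.\]
Each $a$ in this sum has $|a|\geq2$. If $\hat\omega_a$ vanishes on the support of $a$, then $A_{\hat\s}(a)$ is a multiple of the initial value at $a$, and so is zero. This includes every $a$ with a single nonzero entry. The remaining $a$ are exactly the choices (T.2), and the restriction of $\hat\s$ to the support of $a$ is $\s'$.
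\end{proof}

\begin{proposition}\label{prop:perturb}
In the setting of {\rm(A.1)}, $A_\s(a)=c_\s(a,x_a)$.
\end{proposition}
\begin{proof}
For $n'\leq a$, we have $|\delta(n')|<|a|^2$ and $\omega_a(n')\in\Z$. So $x_a$, $x_a+\epsilon\omega_a$ and $-\omega_a+\epsilon\delta$ have the same signs on all such $n'$. Since $\delta(a)=0$, Lemma~\ref{lem:local}(ii) at $-\omega_a$ gives the result.
\end{proof}

\begin{proposition}\label{prop:unfold}
In the setting of {\rm(A.2)},
\[A_\s(a)=\sum_{\tilde a\ \mathrm{canonical}}{\sf wt}(\tilde a)\,A_{\tilde\s}(\tilde a).\]
\end{proposition}
\begin{proof}
Let $\phi$ send the unit vectors indexed by $V_i$ to $e_i$. Lemma~\ref{lem:push} applies with $K=|\omega_{12}|$. The initial value of $\phi_*g(\tilde\s)$ is $|V_i|/K=1/r_i$ at $e_i$, and $0$ elsewhere. Hence $\phi_*g(\tilde\s)=g(\s)$. Using the other sign in Lemma~\ref{lem:push},
\[\frac{A_\s(a)}{r(a)}=\frac1K\sum_{\text{lifts }\tilde a}\frac{A_{\tilde\s}(\tilde a)}{\gcd(\tilde a)}.\]
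The summand is constant on each $\Z/K$-orbit, and the orbit of $\tilde a$ has $K/{\sf stab}(\tilde a)$ elements.
\end{proof}

A \emph{node} of an object is one use of (T.1)--(T.4), at any depth of its construction.

\begin{lemma}\label{lem:size}
For $|n|\geq2$, an element of $\T_\s(n,x)$ has at most $2|n|-3$ nodes. An element of $\A_\s(a)$ has at most $2|a|-4$ nodes.
\end{lemma}
\begin{proof}
We use induction in the recursive order. In (T.2), let $q$ be the number of $j$ with $|n^j|\geq2$. Observe that
\[|a|+\sum_j(|n^j|-1)\leq\sum_j a_j|n^j|=|n|.\]
So the number of nodes is at most
\[1+\sum_{|n^j|\geq2}(2|n^j|-3)+(2|a|-4)\leq2|n|-3-q.\]
For (A.1) we have $q\geq1$ by Lemma~\ref{lem:descent}. An element of (A.2) either has no nodes, or has those of an element of (A.1) with $|\tilde a|=|a|$.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:wall}:}
We have $c_\s(e_i,x)=1$ by truncation at $e_i$. Now use induction in the recursive order. Propositions~\ref{prop:perturb} and~\ref{prop:flow}, with Lemma~\ref{lem:descent}, give $A_\s(a)=\#\A_\s(a)$ in case (A.1). Proposition~\ref{prop:unfold} and Lemma~\ref{lem:pentagon} give the same equality in case (A.2). Proposition~\ref{prop:flow} then gives $c_\s(n,x)=\#\T_\s(n,x)$.

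It remains to bound the cost of verification. There are fewer than $2|n|$ nodes. Each list (T.2), and the support of each lift, has at most $|n|$ entries. Passing from $\s$ to $\s'$ multiplies the largest entry of the datum by at most $|n|^2$, and an unfolding has entries $0,\pm1$. Thus all data and labels have polynomial bit length. By (\ref{eqn:t}), passing from $x$ to $y$ applies a rational linear map of polynomial bit length. This happens fewer than $2|n|$ times, so all the linear forms also have polynomial bit length.

The sets $V_i$ may be exponentially large, but they are never listed. By the Chinese remainder theorem, we can compute the translation that takes a given pair in $V_1\times V_2$ to another, or find that none exists. There are at most $|n|^2$ pairs in the support of $\tilde a$. Moving each to its representative $(0,j)$ lists all candidates for the canonical lift. Moving one fixed pair to each of the others lists all candidates for the stabilizer, modulo the kernel of the action. That kernel has order $K/{\rm lcm}(|V_1|,|V_2|)$. So we can test canonicity and compute ${\sf wt}(\tilde a)$ in polynomial time. The other conditions are comparisons of rational numbers or of strings. Each object has exactly one encoding, and the theorem follows. \qed

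\section{Broken lines and the proof of Theorem~\ref{thm:main}}\label{sec:5}

Given a seed, let $D={\rm lcm}(d_1,\ldots,d_k)$. Define a datum $\s$ by
\[r_i=D/d_i,\qquad \omega_{ij}=D\{e_i,e_j\}\qquad(i,j\leq k).\]
Let $X_n$ act by the derivation $z^m\mapsto D\langle n,m\rangle z^m\hat y^{\,n}$. This respects the bracket of Section~\ref{sec:2}. The vector $\bar n=Dn/r(n)$ is primitive in $N^\circ$, since $Dn=\sum_i r_in_i(d_ie_i)$. The element $\exp(\psi_n/r(n))$ acts by
\begin{equation}\label{eqn:cross}
z^m\mapsto z^m(1+\hat y^{\,n})^{\langle\bar n,m\rangle}.
\end{equation}

By \cite[Section~1.2]{GHKK}, consistent scattering diagrams correspond to elements $g\in\G$. The wall-crossing automorphism at a general point $x$ of a wall is $g^x$, and the incoming walls record the initial values of $g$. The cluster scattering diagram has incoming walls $(e_i^\perp,1+\hat y^{\,e_i})$. So it corresponds to $g(\s)$. By (\ref{eqn:cross}) and Lemma~\ref{lem:local}(ii), its wall functions are (\ref{eqn:wall}), with the exponents of Definition~\ref{def:c}. Here a point of $M^\circ_{\mathbb R}$ is viewed as a linear form on $\Z^k$.

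We recall the formulas of \cite[Sections~3 and~6]{GHKK}. Fix a general point $Q\in M^\circ_{\mathbb R}$. A \emph{broken line} for $m$ with endpoint $Q$ is specified by its sequence of bends $\nu^1,\ldots,\nu^l\in N^+$. Put
\[m_j=m+p^*(\nu^1+\cdots+\nu^j),\qquad h_j=|\langle\bar\nu^j,m_j\rangle|=|\langle\bar\nu^j,m_{j-1}\rangle|.\]
We require $h_j\neq0$. Starting from $Q_{l+1}=Q$, the bending points $Q_j=Q_{j+1}+\tau_jm_j$ are determined by $\langle\nu^j,Q_j\rangle=0$, and we require $\tau_j>0$. The \emph{degree} of the broken line is $\sum_j\nu^j$. Its \emph{weight} is
\[\prod_{j=1}^l\,[\hat y^{\,\nu^j}]\,f_{Q_j}^{\,h_j}.\]
Then:
\begin{itemize}
\item $F_{m,n}$ is the total weight of the broken lines for $m$ of degree $n$, with $Q$ in the positive chamber.
\item $\alpha_{m,m'}^{\,n}$ is the total weight of the pairs of broken lines, for $m$ and for $m'$, whose degrees add to $n$. Their common endpoint $Q$ is sufficiently close to $m+m'+p^*(n)$. The weight of a pair is the product of the two weights.
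\end{itemize}

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
By (\ref{eqn:wall}) and Theorem~\ref{thm:wall}, the coefficient $[\hat y^{\,\nu^j}]f_{Q_j}^{\,h_j}$ counts the \emph{sets} of triples
\[(n',T,i),\qquad n'\in N^+\cap\mathbb Q\nu^j,\quad T\in\T_\s(n',Q_j),\quad i\in[h_j],\]
whose first entries add to $\nu^j$. A witness for $F_{m,n}$ is a sequence of bends of degree $n$, together with one such set at each bend, listed in increasing order. A witness for $\alpha^{\,n}_{m,m'}$ is a pair of these. A witness contains at most $|n|$ triples, so it has polynomial length.

It remains to choose $Q$. Let $Q^0$ be a fixed lattice point in the interior of the positive chamber in the first case, and let $Q^0=m+m'+p^*(n)$ in the second. Put
\[Q=Q^0+(\eta,\eta^2,\ldots,\eta^\ell),\]
where $\eta>0$ is small and transcendental. No nonzero rational linear form vanishes at $Q$. The map $Q\mapsto Q_l$ is a rational linear surjection onto $(\nu^l)^\perp$. For $j<l$, the map $Q_{j+1}\mapsto Q_j$ is a rational isomorphism of hyperplanes, since $m_j$ is transverse to both. So each $Q_j$ is general in its hyperplane.

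The verifier treats $\eta$ as a symbol. Every quantity that depends on $Q$, here or in Definition~\ref{def:T}, is a rational linear form in $Q$ with coefficients of polynomial bit length. It is therefore a polynomial in $\eta$ of degree at most $\ell$. The verifier takes its sign to be that of its lowest nonzero coefficient. Only finitely many such polynomials occur for a given input. So these signs are simultaneously correct for all sufficiently small $\eta$, and the verification takes polynomial time. \qed

\section{Proofs of Corollaries~\ref{cor:schubert} and~\ref{cor:quiver}}\label{sec:6}

\noindent\emph{Proof of Corollary~\ref{cor:schubert}:}
Since $\ell(w)=\ell(w_0(I))+\ell(u)$, multiplication gives an isomorphism
\[U_I\times BuB/B\to BwB/B,\qquad (v,p)\mapsto v\,w_0(I)\,p.\]
Hence $\mathbb C[X_w^\times]^{U_I}\cong\mathbb C[R_u]$. The maximal torus acts compatibly, after a twist by $w_0(I)$.

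The open Richardson variety $R_u$ has the following properties \cite{SW,CGGLSS}. Its coordinate ring is a cluster algebra with invertible frozen variables, the map $p^*$ is injective, and the theta functions form a basis. A reduced word for $u$ gives an explicit seed. It has one variable for each letter, and one of these is frozen for each simple reflection that occurs. The cluster variables are eigenfunctions of the torus.

The exchange relations are thus homogeneous, so each $\hat y^{\,n}$ has weight zero. Hence each $\vartheta_m$ is an eigenfunction of the torus, and so of $B_I$. Now apply Theorem~\ref{thm:main}. \qed

\smallskip
This seed has no mutable variables exactly when no letter of the reduced word is repeated. That is the sphericality criterion of \cite{GHY,GHY2,CS}. In this case the rule reduces to $\vartheta_m\vartheta_{m'}=\vartheta_{m+m'}$.

\smallskip
\noindent\emph{Proof of Corollary~\ref{cor:quiver}:}
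Take $r_i=1$ and $\omega_{ij}=\#\{i\to j\}-\#\{j\to i\}$. A representation is stable if $x$ is negative on its proper nonzero subrepresentations. For an acyclic quiver, the cluster scattering diagram equals the stability scattering diagram. In the coprime case, the exponent of the latter at $(n,x)$ is $\chi(\mathcal M_Q(n,x))$ \cite{Reineke,Bridgeland}. So this Euler characteristic is $\#\T_\s(n,x)$, which is in $\SP$ by Theorem~\ref{thm:wall}.

For hardness, let $w_1,\ldots,w_q$ be positive integers, and let $b\in\frac12+\Z$ satisfy $0<b<\sum_jw_j$. Write $w(S)=\sum_{j\in S}w_j$. Take the complete bipartite quiver with two sources and $q$ sinks, and $n=(1,\ldots,1)$. Let $x$ have values $b$ and $\sum_jw_j-b$ at the sources, and $-w_j$ at the sinks. The moduli space is a smooth projective toric variety. Its torus-fixed points are the spanning trees that carry a positive flow with these supplies and demands. They correspond to the pairs $(j,S)$ with
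\[j\in[q],\qquad S\subseteq[q]\setminus\{j\},\qquad w(S)<b<w(S)+w_j.\]
Adding a sink of weight greater than $b$ increases this count by $\#\{S\subseteq[q]:w(S)<b\}$. Computing the last number is the $\SP$-complete counting knapsack problem. \qed

\end{document}
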